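\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\dD}{{\mathcal D}}
\newcommand{\COT}{C_{\mathrm{OT}}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{criterion}{Criterion}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof that a large convex disk is overtwisted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
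  Chiang and Niederkrüger-Eid proved that the contact germ along the
  product of an overtwisted disk with a large cube is overtwisted,
  where the required size of the cube does not depend on the
  dimension.  We give a short proof of their theorem.  We write down
  one Legendrian sphere and look at it in two explicit charts: in the
  first it is the standard unknot, and in the second its front
  contains a zig-zag.

  The appendix identifies the contact germ along the hypersurface with
  that of the model.
\end{abstract}

\maketitle

Overtwisted contact structures are classified by homotopy theory.  This
is due to Eliashberg \cite{Eli} in dimension~$3$ and to
Borman--Eliashberg--Murphy \cite{BEM} in general.  In higher dimensions
one usually recognizes such a structure through the work of
Casals--Murphy--Presas, from which we need the following statement.
Its terms are recalled in Sections~\ref{sec: unknot}
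and~\ref{sec: loose}.

\begin{criterion}[{\cite[Theorem~1.1, $(3)\Rightarrow(1)$]{CMP}}]
  A contact manifold of dimension at least~$5$ in which the standard
  Legendrian unknot is loose is overtwisted.
\end{criterion}

Chiang and Niederkrüger-Eid \cite{CN} showed that overtwistedness can
already be detected on a simple hypersurface, and they applied this to
plastikstufes with toric core.  For $n\ge 1$ and $C>0$, put
\begin{equation*}
  \Sigma_C = \DD^2_{\le\pi}\times(-C,C)^{2n} \;, \qquad
  \beta = r\sin r\,d\vartheta - t\cdot ds \;, \qquad
  \dD_C = \ker\beta \;.
\end{equation*}
Here $(r,\vartheta)$ are polar coordinates on the disk, and
$s,t\in(-C,C)^n$.  The purpose of this article is to give a short proof
of their result.

\begin{maintheorem}\label{thm: main}
  There is a constant $\COT>0$, the same for all $n\ge 1$, with the
  following property.  If $C>\COT$ and $\Sigma_C$ embeds into a contact
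  manifold $(M^{2n+3},\xi)$ so that $\xi$ induces $\dD_C$ on it, then
  $(M,\xi)$ is overtwisted.  One can take $\COT=10$.
\end{maintheorem}

\begin{remark}
  We know of two earlier proofs.  Like ours, both produce a loose
  unknot and end with the criterion above.
  \begin{itemize}
  \item[(a)] The original proof \cite{CN} compresses a tall
    neighborhood of the overtwisted disk by a contact flow, and bounds
    the conformal factor by integrating along the trajectories.  It
    then quotes from $3$-dimensional Legendrian knot theory that the
    unknot destabilizes, and stretches the resulting chart until it is
    loose.
  \item[(b)] Del Pino Gómez and Nakamura \cite[Theorem~1.2]{dPN}
    construct a $3$-dimensional Legendrian isotopy of controlled
    Shelukhin--Hofer energy and use it to sweep out a loose unknot.
    Their theorem gives the constant
    $(\pi\max_{[0,\pi]} r\sin r)^{1/2}\approx 2.39$, which is better
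    than ours.
  \item[(c)] The proof below needs no compressing flow, no
    destabilizing isotopy, no energy estimate, and no result on knots
    in overtwisted $3$-manifolds.  It rests on the observation that a
    slice of the usual unknot, placed around the axis $r=0$, already
    \emph{is} a zig-zag in suitable coordinates near $r=\pi$.
  \end{itemize}
\end{remark}

We work in the model $\RR^3\times\RR^{2n}$ with the contact form
\begin{equation*}
  \alpha = \cos r\,dz + r\sin r\,d\vartheta - t\cdot ds \;,
\end{equation*}
which restricts to $\beta$ on $\{z=0\}$.  All norms are Euclidean.  For
$\epsilon>0$ let
\begin{equation*}
  U_\epsilon = \bigl\{\, r<\pi+\epsilon,\ \abs{z}<\epsilon,\
  \abs{s}<10,\ \abs{t}<10 \,\bigr\} \;.
\end{equation*}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
  Let $C>10$.  By Proposition~\ref{prop: germ}, some
  $(U_\epsilon,\ker\alpha)$ embeds into $(M,\xi)$.  By
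  Proposition~\ref{prop: loose}, every $U_\epsilon$ contains a standard
  Legendrian unknot together with a loose chart for it.  The criterion
  shows that $(M,\xi)$ is overtwisted.
\end{proof}

Several ideas in the proof are borrowed.  That the unknot destabilizes
near an overtwisted disk is known from \cite{Dym,Etn}, and
Murphy--Niederkrüger--Plamenevskaya--Stipsicz \cite{MNPS} first used
this to make the unknot loose in a large neighborhood.  Rescaling the
$z$-coordinate and flattening the unknot along a slice both come from
\cite{CN}, where the compressing vector field is credited to
discussions with Massot.  Lemma~\ref{lemma: jet} is an observation of
Murphy \cite[Proposition~5.2]{Mur}.  The appendix follows Giroux's
treatment of convex hypersurfaces \cite{Gir}, and replaces the general
neighborhood theorem of \cite[Appendix~B]{CN}.  We prove everything we
use from these sources.

\section{A Legendrian unknot with a zig-zag slice}\label{sec: unknot}

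\begin{definition}
  In $\bigl(\RR^{2n+3},\ker(dZ-Y\cdot dX)\bigr)$ consider the
  Legendrian sphere
  \begin{equation*}
    \Lambda_0 = \bigl\{\, (X,Y,Z)=\bigl(X,-bX,\tfrac13 b^3\bigr)
    \bigm| \abs{X}^2+b^2=1 \,\bigr\} \;.
  \end{equation*}
  A \defin{standard Legendrian unknot} in a contact manifold is a
  Legendrian that is Legendrian isotopic to the image of $\Lambda_0$
  under a contact embedding of a ball containing $\Lambda_0$.
\end{definition}

It will be more convenient to use coordinates
$(x,y,w;q,p)\in\RR^3\times\RR^{2n}$ and the form
\begin{equation*}
  \alpha_0 = dw + x\,dy-y\,dx - p\cdot dq
  = dw+\rho^2\,d\varphi - p\cdot dq \;,
  \qquad x+iy=\rho\,e^{i\varphi} \;.
\end{equation*}
Fix a smooth convex function $g\colon\RR^n\to[0,\infty)$ such that
\begin{equation*}
  g=0 \text{ for } \abs{q}\le\tfrac14 \;, \qquad
  g>1 \text{ for } \abs{q}\ge 10 \;, \qquad
  \abs{\nabla g}<\tfrac19 \text{ everywhere}\;.
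\end{equation*}
A radial function of this kind exists because $(10-\frac14)/9>1$.  Let
$\Lambda$ be the image of the sphere
$\{(a,b,q)\mid a^2+b^2+g(q)=1\}\subset\RR^{n+2}$ under the map given by
\begin{equation}\label{eq: sphere}
  x=\tfrac45+a \;,\qquad y=-ab \;,\qquad w=\tfrac23\,b^3-xy \;,\qquad
  q=q \;,\qquad p=-b\,\nabla g(q) \;.
\end{equation}
The shift by $\frac45$ puts the axis $\rho=0$ inside one lobe of the
figure eight traced by $(x,y)$ over $q=0$.

\begin{lemma}\label{lemma: unknot}
  The set $\Lambda$ is a standard Legendrian unknot in
  $Q=\bigl\{\abs{w}<2,\ \abs{q}<10,\ \abs{p}<\frac19\bigr\}$.
\end{lemma}
\begin{proof}
  We have $\abs{w}\le\frac23+\frac95\cdot\frac12<2$ on $\Lambda$, so
  $\Lambda\subset Q$.  The form
  $\alpha_0=d(w+xy)-2y\,dx-p\cdot dq$ pulls back to
  $b\;d(a^2+b^2+g)=0$.  The map~\eqref{eq: sphere} is injective since
  $x$, $q$ and $w+xy$ determine $a$, $q$ and $b^3$.  For the same
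  reason it is an immersion where $b\ne0$.  Where $b=0$ we have
  $(dy,dp)=-(a,\nabla g)\,db$, and $(a,\nabla g)\neq0$ by convexity.
  Thus $\Lambda$ is an embedded Legendrian sphere.

  The same argument applies to $(1-\tau)\,g+\tau\,\abs{q}^2$ for
  $\tau\in[0,1]$, and gives a Legendrian isotopy in $\RR^{2n+3}$.  It
  ends at $\Lambda_0$, written in the Darboux coordinates
  $X=(x-\frac45,q)$, $Y=(y,\frac12p)$, $Z=\frac12(w+xy)$.  To stay
  inside $Q$, use the contact dilations
  $(\lambda x,\lambda y,\lambda^2w;\lambda q,\lambda p)$, which map $Q$
  into itself for $0<\lambda\le1$: first shrink $\Lambda$, and then
  follow the shrunken isotopy.
\end{proof}

Over $\abs{q}<\frac14$, the sphere is the product
$L\times\{\abs{q}<\frac14,\ p=0\}$, where $L\subset\RR^3$ is the
Legendrian knot obtained by setting $(a,b)=(\cos u,\sin u)$
in~\eqref{eq: sphere}.  We now show that a shear turns the
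$(\varphi,w)$-projection of $L$ into a zig-zag.  By a \defin{zig-zag}
over an interval~$I$ we mean a curve in $I\times\RR$ that runs without
self-intersections from one end of the strip to the other, and consists
of three graphs joined at two ordinary cusps.

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}
    \begin{scope}[scale=2]
      \draw[gray] (1.85,0.634) -- (0,0) -- (1.85,-0.634);
      \draw[very thick,domain=-52.9:52.9,samples=40,smooth]
        plot ({0.8+cos(\x)},{-sin(\x)*cos(\x)});
      \draw[domain=52.9:307.1,samples=90,smooth]
        plot ({0.8+cos(\x)},{-sin(\x)*cos(\x)});
      \fill (0,0) circle (0.02);
      \node at (1.98,0) {$L_+$};
      \node at (-0.36,0.3) {$L_-$};
    \end{scope}
    \begin{scope}[xshift=6.4cm,xscale=0.85]
      \draw[gray,dashed] (-1,-1.2) -- (-1,1.2);
      \draw[gray,dashed] (5,-1.2) -- (5,1.2);
      \draw[very thick] (-1,0.45) .. controls (0,0.6) and (1.1,0.75)
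        .. (1.6,1);
      \draw (1.6,1) .. controls (0.9,0.65) and (0.7,-0.65) .. (0,-1);
      \draw[very thick] (0,-1) .. controls (0.5,-0.75) and (3,-0.1)
        .. (5,0.25);
      \node at (0,1) {$\vartheta_+-2\pi$};
      \node at (1.3,0.05) {$\vartheta_-$};
      \node at (3.2,-0.5) {$\vartheta_+$};
    \end{scope}
  \end{tikzpicture}
  \caption{Left: the knot $L$ in the $(x,y)$-plane, with the origin
    marked.  Right: a sketch of the same knot in the coordinates
    $(\vartheta,w)$, for $-1\le\vartheta\le5$.\label{fig: zigzag}}
\end{figure}

\begin{lemma}\label{lemma: zigzag}
  The knot $L$ avoids the axis, and there is a smooth function
  $f\colon\RR\to\RR$ with $0<f'<26$ such that
  \begin{itemize}
  \item[(i)] $\rho^{-2}<f'(w)$ on $L$;
  \item[(ii)] the image of $L$ under
    $(\vartheta,w)=\bigl(\varphi+f(w),\,w\bigr)\in
    (\RR/2\pi\ZZ)\times\RR$ is a zig-zag over $[-1,5]$.
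  \end{itemize}
\end{lemma}
\begin{proof}
  Along $L$ we compute
  \begin{equation*}
    \frac{dw}{du} = a^3+\tfrac85\,a^2-\tfrac45
    \qquad\text{and}\qquad
    \rho^2=\tfrac{16}{25}+\tfrac85\,a+2a^2-a^4 \;.
  \end{equation*}
  The first polynomial decreases from $-\frac15$ on $[-1,0]$, and then
  increases to $\frac95$ on $[0,1]$.  Its only zero in $[-1,1]$ is
  therefore a simple zero $a_0\in(0,1)$.  The second has derivative
  $\frac85+4a(1-a^2)\ge\frac85-\frac{8}{3\sqrt3}>0$, so $\rho$
  increases with $a$, starting from $\frac15$.

  It follows that $w$ maps each of the arcs $L_+=\{a\ge a_0\}$ and
  $L_-=\{a\le a_0\}$ homeomorphically onto the same interval
  $J=[w_0,w_1]\subset(-2,2)$.  Write $\rho=\rho_\pm(w)$ on $L_\pm$.
  Then $\frac15\le\rho_-<\rho_+$ in the interior of $J$.  Since
  $\rho_-^{-2}$ is continuous and at most $25$, we can choose $f$ with
  $0<f'<26$ and
  \begin{equation*}
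    \rho_-^{-2}<f'<\rho_-^{-2}+1 \quad\text{on } J \;.
  \end{equation*}
  This gives (i).  Add a constant to $f$ so that $\vartheta=0$ at the
  lowest point of $L$.

  As $L$ is Legendrian, $d\vartheta=(f'-\rho^{-2})\,dw$ along $L$.  The
  two arcs thus project to the graphs of the increasing functions
  \begin{equation*}
    \vartheta_\pm(w)=\int_{w_0}^{w}\bigl(f'-\rho_\pm^{-2}\bigr) \;,
    \qquad w\in J \;.
  \end{equation*}
  They meet in ordinary cusps, because there $d\vartheta/du$ has a
  simple zero and the slope $1/(f'-\rho^{-2})$ has non-zero derivative.
  The difference $\vartheta_+-\vartheta_-$ increases strictly from $0$
  to $\oint_L d\varphi$.  This integral is $2\pi$, since $(x,y)$
  crosses the negative $x$-axis only at $u=\pi$, and does so
  counterclockwise.  Hence
  \begin{equation*}
    \vartheta_+-2\pi<\vartheta_-<\vartheta_+
    \quad\text{in the interior of } J \;.
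  \end{equation*}
  Finally, $\vartheta_-$ has range $[0,\sigma]$ with
  $\sigma<w_1-w_0<4$, and $\vartheta_+$ has range $[0,\sigma+2\pi]$.
  Among all translates of the two graphs by multiples of $2\pi$, only
  the three in the last display meet $[-1,5]\times\RR$.  They form a
  zig-zag with cusps at $(\sigma,w_1)$ and $(0,w_0)$, as in
  Figure~\ref{fig: zigzag}.
\end{proof}

\section{The unknot is loose near the hypersurface}\label{sec: loose}

\begin{definition}[Murphy \cite{Mur}; see also {\cite[Section~2.1]{CMP}}]
  Let $\gamma$ be a properly embedded Legendrian arc in the cube
  $(-1,1)^3$ with contact form $dZ-Y\,dX$.  Assume that its front is a
  zig-zag and that it equals $\{Y=Z=0\}$ near the boundary.  A
  \defin{loose chart} for a Legendrian is an open set contactomorphic
  to
  \begin{equation*}
    \Bigl((-1,1)^3\times\{\abs{q'}<R,\ \abs{p'}<R\}\,,\;
    \ker(dZ-Y\,dX-p'\cdot dq')\Bigr)
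    \quad\text{with } R>1 \;,
  \end{equation*}
  which meets the Legendrian in $\gamma\times\{p'=0\}$.  A connected
  Legendrian is \defin{loose} if it has a loose chart.
\end{definition}

The condition on $R$ is automatic if whole cotangent fibers are
available.  Put $B=\{\abs{q}<\frac14\}$, and write the contact form of
$J^1(\Sph^1\times\RR^n)$ as $dw-v\,d\vartheta-P\cdot dq$.

\begin{lemma}\label{lemma: jet}
  If the front of a Legendrian knot $L'\subset J^1\Sph^1$ is a zig-zag
  over $[-1,5]$, then $L'\times\{q\in B,\ P=0\}$ has a loose chart that
  is a bounded subset of $J^1(\Sph^1\times B)$.
\end{lemma}
\begin{proof}
  Choose a function $\ell$ on $[-1,5]$ whose graph agrees with the
  front near both ends.  For any $R>1$ and $T>0$, the coordinates
  \begin{equation*}
    X=\frac{\vartheta-2}{3} \;,\quad
    Y=\frac{3\,(v-\ell'(\vartheta))}{T} \;,\quad
    Z=\frac{w-\ell(\vartheta)}{T} \;,\quad
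    q'=4R\,q \;,\quad p'=\frac{P}{4RT}
  \end{equation*}
  turn the contact form into $T\,(dZ-Y\,dX-p'\cdot dq')$.  For large
  $T$ the part of $L'$ over $(-1,5)$ lies in the cube, and we obtain
  the desired chart.
\end{proof}

\begin{proposition}\label{prop: loose}
  For every $\epsilon>0$ and every $n\ge1$, the manifold
  $(U_\epsilon,\ker\alpha)$ contains a loose standard Legendrian
  unknot.
\end{proposition}
\begin{proof}
  Let $f$ be as in Lemma~\ref{lemma: zigzag}, and let $k\ge1$.  We
  define two charts on the model, both of which use the coordinates
  $w=kz$ and $q=s$.

  \medskip

  \emph{The Darboux chart.}  Put
  $\mu=\frac1k\cos r+f'(w)\,r\sin r$.  On the set $\{r<\pi,\ \mu>0\}$
  define
  \begin{equation*}
    \varphi=\vartheta-f(w) \;,\qquad \rho^2=\frac{r\sin r}{\mu}
    \;,\qquad p=\frac{t}{\mu} \;,
    \qquad\text{so that}\qquad \alpha=\mu\,\alpha_0 \;.
  \end{equation*}
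  This map is smooth along the axis, where $\rho/r$ is a smooth
  positive function.  It is a local diffeomorphism, since it pulls back
  a contact form to a contact form.  It is a bijection onto
  $\RR^{2n+3}$, because
  \begin{equation}\label{eq: rho}
    \rho^{-2}=f'(w)+\frac{\cot r}{kr}
  \end{equation}
  and $(\cot r)/r$ decreases strictly from $+\infty$ to $-\infty$ on
  $(0,\pi)$.

  We have $\mu<1+26\pi<90$ for every $k$.  The points of the
  box~$Q$ therefore satisfy $r<\pi$, $\abs{z}<2/k$, $\abs{s}<10$ and
  $\abs{t}<10$.  So for $k>2/\epsilon$ this chart places $Q$ inside
  $U_\epsilon$, and by Lemma~\ref{lemma: unknot} it turns $\Lambda$
  into a standard Legendrian unknot $\Lambda_k\subset U_\epsilon$.

  \medskip

  \emph{The jet chart.}  On the set
  $\{\frac\pi2<r<\frac{3\pi}2\}$ define
  \begin{equation*}
    v=-k\,r\tan r \;,\qquad P=\frac{k\,t}{\cos r} \;,
    \qquad\text{so that}\qquad
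    \alpha=\frac{\cos r}{k}\,\bigl(dw-v\,d\vartheta-P\cdot dq\bigr) \;.
  \end{equation*}
  Since $r\tan r$ maps $(\frac\pi2,\frac{3\pi}2)$ diffeomorphically
  onto $\RR$, this is a contactomorphism onto
  $J^1(\Sph^1\times\RR^n)$.  On a bounded subset of
  $J^1(\Sph^1\times B)$, the functions $z$, $r-\pi$ and $t$ tend
  uniformly to $0$ as $k\to\infty$.  Such a subset thus lies in
  $U_\epsilon$ for all large $k$.

  \medskip

  Now consider the part of $\Lambda_k$ with $s\in B$.  By
  Lemma~\ref{lemma: zigzag}(i) and~\eqref{eq: rho}, it satisfies
  $\cot r<0$, so it lies in the jet chart.  There it equals
  $L'\times\{q\in B,\ P=0\}$, where $L'$ is the image of $L$ under
  \begin{equation*}
    (\vartheta,v,w)=\Bigl(\varphi+f(w),\
    \frac{1}{f'(w)-\rho^{-2}},\ w\Bigr) \;.
  \end{equation*}
  This knot \emph{does not depend on $k$}, and its front is a zig-zag
  over $[-1,5]$ by Lemma~\ref{lemma: zigzag}(ii).
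  Lemma~\ref{lemma: jet} gives one bounded subset of
  $J^1(\Sph^1\times B)$ that is a loose chart for every $\Lambda_k$.
  For large $k$, both $\Lambda_k$ and this chart lie in $U_\epsilon$.
\end{proof}

\appendix

\section{The model neighborhood embeds}\label{sec: germ}

\begin{proposition}\label{prop: germ}
  Let $C>10$, and let $j\colon\Sigma_C\to(M^{2n+3},\xi)$ be an
  embedding with $(Dj)^{-1}(\xi)=\dD_C$.  Then
  $(U_\epsilon,\ker\alpha)$ has a contact embedding into $(M,\xi)$ for
  some $\epsilon>0$.
\end{proposition}
\begin{proof}
  Restrict $j$ to the compact contractible set
  $K=\DD^2_{\le\pi}\times\{\abs{s}\le10,\ \abs{t}\le10\}$, and choose a
  contact form $\alpha_M$ for $\xi$ near $j(K)$.  The function
  $(j^*\alpha_M)(\partial_{s_1})$ vanishes on $\{t_1=0\}$, so it equals
  $-t_1h$ for a smooth function~$h$.  Then $j^*\alpha_M=h\,\beta$ holds
  on $\{t_1\ne0\}$, and by continuity on all of $K$.  At a zero of $h$,
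  the form $\beta$ would vanish too, and hence so would
  $d(h\beta)=j^*d\alpha_M$.  This is impossible, since the tangent
  space at that point would be the contact hyperplane.  After dividing
  $\alpha_M$ by an extension of $h$, we may assume that
  $j^*\alpha_M=\beta$.

  \medskip

  Choose a function $H$ near $j(K)$ with $H\circ j=\cos r$, and let $V$
  be the contact vector field with $\alpha_M(V)=H$.  As
  $\iota_V d\alpha_M+dH$ is a multiple of $\alpha_M$, we have
  \begin{equation*}
    j^*\iota_V\bigl(\alpha_M\wedge d\alpha_M^{\,n+1}\bigr)
    =\cos r\;d\beta^{n+1}+(n+1)\,\beta\wedge d(\cos r)\wedge d\beta^{n} \;.
  \end{equation*}
  The same formula holds in the model for the vector field
  $\partial_z$, which is transverse to $\{z=0\}$.  The right-hand side
  is therefore a volume form, and $V$ is transverse to $j(K)$.  For
  small $\delta>0$, following the flow of $V$ for time~$z$ defines an
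  embedding $\Psi$ of $A=K\times[-\delta,\delta]$ into $M$.  Along
  $\{z=0\}$ we have $\Psi^*\alpha_M=\beta+\cos r\,dz=\alpha$.  Both
  $\Psi^*\xi$ and $\ker\alpha$ are invariant under translation in $z$,
  so they agree on $A$.

  \medskip

  It remains to pass beyond $r=\pi$.  Extend $\Psi$ to a smooth
  embedding of a neighborhood of $A$, and choose a contact form
  $\alpha'$ for $\Psi^*\xi$ that equals $\alpha$ on $A$.  Since $A$ is
  the closure of its interior, $d\alpha'=d\alpha$ on $A$ as well.  Thus
  the forms $\alpha_\tau=(1-\tau)\,\alpha+\tau\,\alpha'$ with
  $\tau\in[0,1]$ are contact near $A$.  As in the proof of Gray's
  theorem, define $W_\tau\in\ker\alpha_\tau$ by
  $\iota_{W_\tau}d\alpha_\tau=\alpha-\alpha'$ on $\ker\alpha_\tau$.
  This vector field vanishes on $A$, so its flow $\psi_\tau$ exists
  near $A$ up to time~$1$, and it carries $\ker\alpha$ to
  $\ker\alpha_\tau$.  Hence $\Psi\circ\psi_1$ is a contact embedding of
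  a neighborhood of $A$, and this neighborhood contains $U_\epsilon$
  for small~$\epsilon$.
\end{proof}

\end{document}
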